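\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{\vspace{-1cm}Drisko's theorem in general graphs\\ for a bounded number of distinct matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fundamental theorem on rainbow matchings, due to Drisko and to Aharoni and Berger, says that any $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$. It is conjectured that $2n$ matchings suffice in every graph, whereas the best known bound is $3n-3$. We prove the conjecture up to an additive constant for all families which consist of copies of a bounded number of matchings. More precisely, for every $k$ there is $C_k$ such that any $2n+C_k$ matchings of size $n$, at most $k$ of which are distinct, have a rainbow matching of size $n$. The main step is a new connectivity theorem for the complex of edge sets whose deletion from a graph leaves a matching of size $n$.
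\end{abstract}

\section{Introduction}
A \emph{rainbow matching} for a family of matchings is a set of pairwise disjoint edges, chosen from different members of the family. The members need not be distinct. Rainbow matchings first appeared in the study of Latin squares, whose symbols form $n$ perfect matchings of $K_{n,n}$ and whose partial transversals are exactly the rainbow matchings of this family. Montgomery \cite{montgomery} proved that every large Latin square has a partial transversal of size $n-1$. A far-reaching conjecture of Aharoni and Berger \cite{AB} (see \cite{ABCZ} for general graphs) asserts that in fact any $n$ matchings of size $n$ have a rainbow matching of size $n-1$. It holds asymptotically, by work of Pokrovskiy \cite{pokrovskiy} for bipartite graphs and of Munh\'a Correia, Pokrovskiy and Sudakov \cite{CPS} in general.

A recurring theme in this area is the effect of odd cycles. Sometimes they change the answer completely. In Grinblat's problem, each of $n$ colours is a disjoint union of non-trivial cliques rather than a matching. Munh\'a Correia and Sudakov \cite{CS} showed that, for large $n$, a rainbow matching of size $n$ exists once every colour covers $3n-2$ vertices. Disjoint triangles show that this is tight, although for matchings $(2+o(1))n$ vertices are enough.

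In this paper, we study a problem in which the known arguments also lose a factor of $3/2$ to odd cycles, but where this loss is believed to be an artefact. How many matchings of size $n$ are needed to guarantee a rainbow matching of the same size $n$? Extending a theorem of Drisko \cite{drisko}, Aharoni and Berger \cite{AB} showed that $2n-1$ suffice in bipartite graphs. This is best possible, as one sees by taking $n-1$ copies of each of the two perfect matchings of a cycle of length $2n$. For even $n$, Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{BGS} observed that one more matching can be added to this example if the graph is allowed to be non-bipartite. Their work led to the following conjecture, formulated by Aharoni, Berger, Chudnovsky, Howard and Seymour \cite{ABCHS}.

\begin{conj}\label{conj}
Any $2n$ matchings of size $n$ in a graph have a rainbow matching of size $n$. If $n$ is odd, then $2n-1$ matchings suffice.
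\end{conj}

\noindent The first part would follow from the Aharoni--Berger conjecture, applied to two disjoint copies of the graph. It was shown in \cite{ABCHS} that $3n-2$ matchings suffice, and Holmsen and Lee \cite{HL} found a topological proof of this. Aharoni, Briggs, Kim and Kim \cite{ABKK} lowered the bound to $3n-3$ for $n\geq 3$, and Aharoni, Holzman and Jiang \cite{AHJ} proved that $2n$ matchings give a rainbow fractional matching of size $n$. Both the lemma on rainbow augmenting paths used in \cite{ABCHS, ABKK} and the bound on Leray numbers used in \cite{HL} are tight. So the leading constant $3$ cannot be reduced by sharpening either of these tools.

The extremal families above consist of copies of only two or three matchings. This makes it natural to consider families with a bounded number of distinct members and arbitrary multiplicities. For the problem of finding an almost spanning rainbow matching, this setting was studied by Arman, R\"odl and Sales \cite{ARS}, by Anastos, Fabian, M\"uyesser and Szab\'o \cite{AFMS} and by Boyadzhiyska, Christoph and Szab\'o \cite{BCS}. There one can afford to lose a few edges in order to break long alternating cycles, while in Conjecture \ref{conj} no edge may be lost. We do not settle the conjecture in full, but we prove it in this setting up to an additive constant.

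\begin{thm}\label{mainthm}
For every $k$ there is $C_k=2^{O(k)}$ such that the following holds for all $n$. Every family of at least $2n+C_k$ matchings of size $n$ in a graph, at most $k$ of which are distinct, has a rainbow matching of size $n$.
\end{thm}

\noindent Equivalently, given matchings $M_1,\ldots,M_k$ of size $n$ and non-negative integers with $a_1+\cdots+a_k\geq 2n+C_k$, one can build a matching of size $n$ by taking at most $a_i$ edges from each $M_i$. By the example of the cycle, the term $2n$ is optimal for every $k\geq 2$.

Section 2 contains the tools we need, followed by a sketch of the argument. Theorem \ref{mainthm} is proved in Section 3, and we close with some open problems.

\section{Preliminaries}
All multigraphs are finite and loopless, and we often identify them with their edge sets. Two parallel edges form a cycle of length two. We write $V(N)$ for the set of vertices covered by a matching $N$, and we call a matching of size $n$ an \emph{$n$-matching}. A cycle is \emph{$N$-alternating} if its edges lie alternately in $N$ and outside $N$. We will use the classical theorem of Kotzig \cite{kotzig} (see also \cite{LP}), which states that if a connected graph has a unique perfect matching, then some edge of this matching is a bridge.

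Simplicial complexes are finite and always contain the empty face. A complex is $(-1)$-connected if it has a vertex. The topology of a poset is that of the complex of its chains, and $\widetilde H_j$ denotes reduced integral homology.

\subsection{A topological lemma}
We first recall a way to show that a complex is highly connected by looking only at small sets of vertices.

\begin{defn}
A simplicial complex $\Delta$ on a ground set $E$ is \emph{$s$-conic} if for every $\Sigma\subseteq E$ with $|\Sigma|\leq s$ there is $e\in E$ such that $D\cup\{e\}\in\Delta$ for all faces $D\subseteq\Sigma$ of $\Delta$.
\end{defn}

\noindent The next lemma is known. See Kahle \cite{kahle} for clique complexes, and Barmak \cite{barmak} and Farber \cite{farber} for conic complexes in general. We include its short derivation from the nerve theorem \cite[Theorem 10.6]{bjorner}, which says the following. Suppose that $\Delta$ is covered by subcomplexes so that every non-empty intersection of $t\geq 1$ of them is $(j-t+1)$-connected. Then $\Delta$ is $j$-connected if and only if the nerve of the cover is.

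\begin{lem}\label{conic}
For $j\geq -1$, every $(2j+2)$-conic complex is $j$-connected.
\end{lem}
\begin{proof}
We use induction on $j$. A $0$-conic complex has a vertex, so let $j\geq 0$. Cover $\Delta$ by the stars $\mathrm{st}(v)=\{D: D\cup\{v\}\in\Delta\}$ of its vertices, each of which is contractible. For $2\leq t\leq j+2$, the complex $\mathrm{st}(v_1)\cap\cdots\cap\mathrm{st}(v_t)$ is $(2j+2-t)$-conic. Indeed, given $\Sigma$, we can use the element $e$ which works in $\Delta$ for $\Sigma\cup\{v_1,\ldots,v_t\}$. Since $2j+2-t\geq 2(j-t+1)+2$, this intersection is $(j-t+1)$-connected by induction. In particular, any $j+2$ or fewer stars have a common vertex. Thus the nerve contains the $(j+1)$-skeleton of the simplex on its vertices, and so it is $j$-connected. The nerve theorem completes the proof.
\end{proof}

\subsection{Rigid systems}
The combinatorial core of the paper concerns three matchings, none of which can be altered using the edges of the other two.

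\begin{defn}
A \emph{system} is a multigraph $H$ together with a partition of its edges into three matchings $N_1,N_2,N_3$. Its \emph{defect} is $\delta_1+\delta_2+\delta_3$, where $\delta_i$ is the number of vertices not covered by $N_i$. It is \emph{rigid} if it has no $N_i$-alternating cycle for any $i$. A set $U\subseteq V(H)$ is \emph{tight} if, for each $i$, the edges of $N_i$ inside $U$ cover all but exactly one vertex of $U$.
\end{defn}

\noindent In a rigid system, the spanning subgraph with edge set $N_i\cup N_j$ has no cycles. Its components are therefore paths, possibly with just one vertex, which we call the \emph{$ij$-paths}. Their number is $|V(H)|-|N_i|-|N_j|=(\delta_i+\delta_j)/2$.

Our aim is to show that a rigid system with small defect is small. We start with tight sets. The ladder which appears in the next proof is essentially an origamistrip in the sense of \cite{ABKK}, where its cycles of length four are also exploited.

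\begin{lem}\label{tight}
Every tight set in a rigid system is a single vertex or the vertex set of a triangle.
\end{lem}
\begin{proof}
Let $U$ be tight, with $|U|=2r+1$. The edges of $N_1\cup N_2$ inside $U$ form a single path $x_0x_1\ldots x_{2r}$. Call the $r$ edges of $N_3$ inside $U$ \emph{chords}, and let $x_p$ be the vertex which they miss.

Every chord $x_ax_c$ has $c-a$ even, since otherwise it closes an $N_1$- or $N_2$-alternating cycle with the path. Moreover, there are no chords $x_ax_c$ and $x_bx_d$ with $a<b<c<d$ and $b-a$ odd. Indeed, the subpaths $x_a\ldots x_b$ and $x_c\ldots x_d$ would have odd length, and their first and last edges would all lie in the same $N_i$. With the two chords they would form an $N_i$-alternating cycle. It follows that for every chord $x_ax_c$ with $a<c$, each of $x_{a+1}$ and $x_{c-1}$ is either $x_p$ or an endpoint of a shorter chord.

We deduce by induction on $i\leq r$ that $x_{p-i}x_{p+i}$ is a chord. Suppose this is known for all smaller values, let $I=\{p-i+1,\ldots,p+i-1\}$, and let $x_ax_c$ with $a<c$ be a shortest chord among the remaining ones. Then $a,c\notin I$, while $a+1,c-1\in I$ by the previous paragraph. So $a=p-i$ and $c=p+i$, as claimed. If $r\geq 2$, then $x_{p-2}x_{p-1}x_{p+1}x_{p+2}$ is an $N_3$-alternating cycle, a contradiction. Hence $r\leq 1$, and for $r=1$ we have a triangle.
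\end{proof}

\begin{lem}\label{rigid}
For $b\geq 1$, a rigid system with defect at most $b$ has at most $g(b):=3b^3 16^b$ vertices.
\end{lem}
\begin{proof}
We first remove the triangles. They are pairwise vertex-disjoint. Indeed, all degrees are at most three, so two triangles with a common vertex share an edge, and their other four edges then form a cycle in the union of two of the matchings. Contract every triangle to a vertex. An edge leaving a triangle lies in the same matching as the opposite edge of the triangle, so we obtain a system $H$ with the same defect.

The system $H$ is also rigid. To see this, suppose that an $N_i$-alternating cycle enters a contracted triangle $xyz$ by an edge of $N_i$ at $x$ and leaves it at $y$. Then $zy\in N_i$, so we can route the cycle along $xzy$. Doing this at every contracted vertex of the cycle gives an $N_i$-alternating cycle in the original system. Furthermore, the preimage of a tight set of $H$ is tight. By Lemma \ref{tight}, every tight set of $H$ is therefore a single vertex. It suffices to show that $H$ has at most $b^316^b$ vertices, so suppose it has more.

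Call two vertices \emph{similar} if, for each pair $i\neq j$, they lie on the same $ij$-path and are at even distance along it. There are at most $b^3$ similarity classes, so one of them has more than $16^b$ vertices. For distinct $x,y$ in this class, write $x<_{ij}y$ if the part of the $ij$-path going from $x$ to $y$ begins with an edge of $N_i$. As all distances are even, $<_{ij}$ is a linear order and $<_{ji}$ is its reverse. Two applications of the Erd\H{o}s--Szekeres theorem on monotone subsequences give a subset $Z$ of size $2^b$ on which each of these orders equals $<_{12}$ or its reverse. Say that $i$ \emph{beats} $j$ if $<_{ij}$ equals $<_{12}$ on $Z$. This is a tournament on three indices, so some index beats exactly one other. Renaming this index as $1$, we have that $<_{12}$ and $<_{13}$ are opposite on $Z$. In other words, the following holds.
\begin{itemize}
\item[$(*)$] For distinct $x,y\in Z$, the parts of the $12$-path and of the $13$-path going from $x$ to $y$ both have even length, and exactly one of them begins with an edge of $N_1$.
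\end{itemize}

Let us refer to the $12$-paths and $13$-paths as \emph{lines}, with the two kinds always counted separately. Call a set $K\subseteq V(H)$ \emph{convex} if $N_1$ contains a perfect matching of $H[K]$ and, on every line, the vertices of $K$ are consecutive. Let $q(K)$ be the number of lines which meet $K$.

\begin{claim*}
Every convex set $K$ satisfies $|K\cap Z|<2^{q(K)}$.
\end{claim*}
\begin{proof}
We use induction on $|K|$, and may assume that $|K\cap Z|\geq 2$. The components of $H[K]$ are convex and $K\cap Z$ lies in one of them, so we may also assume that $H[K]$ is connected. By rigidity, $H[K]$ has a unique perfect matching. Kotzig's theorem then gives a bridge $uu'\in N_1$, which separates $K$ into sets $U\ni u$ and $U'\ni u'$ of odd size.

Exactly two lines contain $uu'$, one of each kind. Every other line meeting $K$ does so only in $U\setminus\{u\}$ or only in $U'\setminus\{u'\}$. Let $r$ and $r'$ be the numbers of such lines, so that $q(K)=2+r+r'$. The sets $U\setminus\{u\}$ and $U'\setminus\{u'\}$ are convex, and they meet at most $2+r$ and $2+r'$ lines respectively. Also, at most one of $u,u'$ is in $Z$, because they are adjacent on a line. So if $r,r'\geq 1$, induction gives
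$$|K\cap Z|\leq 1+2\big(2^{q(K)-1}-1\big)<2^{q(K)}.$$

Otherwise, say $r'=0$. Then $U'$ is the vertex set of a subpath of a $12$-path, and also of a subpath of a $13$-path. As $|U'|$ is odd, $U'$ is tight, and so $U'=\{u'\}$. Thus $u'$ has degree one in $H[K]$. Note that for distinct $x,y\in K\cap Z$, both paths in $(*)$ lie in $H[K]$ by convexity. We cannot have $x=u'$, since both paths would begin with $u'u\in N_1$. We cannot have $x=u$ either, since the path beginning with $uu'$ could not continue past $u'$, although its length is even. Hence $K\cap Z\subseteq U\setminus\{u\}$, and we are done by induction.
\end{proof}

A vertex missed by $N_1$ is an endpoint of both lines containing it, so $V(N_1)$ is convex. This set contains $Z$ by $(*)$, and the total number of lines is $(2\delta_1+\delta_2+\delta_3)/2\leq b$. The claim gives $|Z|<2^b$, which is a contradiction.
\end{proof}

We will apply this lemma to matchings which may share edges and may have alternating cycles. Given a multigraph $F$ and a set $V$ of its vertices, say that an edge is \emph{forced for $V$ in $F$} if it belongs to every perfect matching of $F[V]$.

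\begin{lem}\label{three}
Let $F$ be the union of three matchings with vertex sets $V_1,V_2,V_3$. Suppose that at most $b$ vertices lie in some but not all of the sets $V_i$, where $b\geq 1$. Then at most $g(2b)$ vertices are incident to three distinct edges $e_1,e_2,e_3$ such that each $e_i$ is forced for $V_i$ in $F$.
\end{lem}
\begin{proof}
Let $F'\subseteq F$ be a minimal set of edges containing, for each $i$, a matching $N_i$ with $V(N_i)=V_i$. Then $F'=N_1\cup N_2\cup N_3$, and by minimality every edge of $F'$ is forced in $F'$ for some $V_i$. Let $W$ be the set of vertices of degree three in $F'$. It contains all the vertices we wish to count. An edge incident to $W$ lies in exactly one $N_i$, so it must be forced in $F'$ for that particular $V_i$.

Call a vertex \emph{exceptional} if it lies in some but not all of the $V_i$. Start at $w\in W$ along its edge in $N_i$, and keep walking until reaching a vertex which is exceptional or in $W$. Every vertex passed on the way is covered by all three matchings and has degree less than three. So the edges of the walk lie alternately in $N_i$ only and in exactly the other two matchings, and the walk is uniquely determined. We call it an \emph{$i$-thread}. If it ends in $W$, then its last edge lies in a single matching, which must be $N_i$. In particular, it does not return to $w$.

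Define a system $H$ on $W$ whose $i$th matching has one edge for each $i$-thread with both ends in $W$. Exceptional vertices have degree at most two, so at most $2b$ threads end at them. Thus $H$ has defect at most $2b$. Suppose that $H$ has a cycle alternating with respect to its $i$th matching, and replace its edges by their threads. Every thread alternates with respect to $N_i$, and its two end edges lie in $N_i$ exactly when it is an $i$-thread. So we obtain an $N_i$-alternating cycle of $F'$ through a vertex of $W$. Switching $N_i$ along it removes an edge forced for $V_i$ in $F'$, which is impossible. Hence $H$ is rigid, and Lemma \ref{rigid} gives $|W|\leq g(2b)$.
\end{proof}

\subsection{An outline of the proof}
Suppose that our family consists of $a_i$ copies of $M_i$ for $i\in[k]$, and has no rainbow $n$-matching. Say that a set $R$ of edges \emph{overloads} $i$ if it has more than $a_i$ edges from $M_i$. Then every $R$ containing an $n$-matching overloads some index. We will find a set $R$ which overloads all $k$ indices and yet has at most $2n+C_k$ edges, so that $a_1+\cdots+a_k<2n+C_k$.

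This set comes from an argument in the spirit of Sperner's lemma and of the topological colourful Helly theorem of Kalai and Meshulam \cite{KM}, which also underlies \cite{AHJ, HL}. For a multigraph $R$ containing an $n$-matching, define the complex
$$\Delta_n(R):=\{D\subseteq R : R\setminus D \text{ contains an $n$-matching}\}.$$
It is the Alexander dual of the non-matching complex studied in \cite{HL}. We show that some $R$ overloads all indices and is such that $\Delta_n(R)$ is not $(k-2)$-connected. The point is that only boundedly many dimensions matter here, whereas a bound on the Leray number has to deal with all of them at once.

It remains to prove that $\Delta_n(R)$ is $(k-2)$-connected once $|R|>2n+C_k$. By Lemma \ref{conic}, it is enough to find one edge of $R$ which is dispensable in each of a bounded number of matching problems. If there is no such edge, then every edge is forced in one of these problems. We show that these edges span little more than $2n$ vertices, so many vertices must be incident to three forced edges. This contradicts Lemma \ref{three}.

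\section{Proof of Theorem \ref{mainthm}}
We begin by finding the dispensable edge. For $s\geq 1$, let
$$f(s):=s+2s\cdot 2^s+16^s g(20s)=2^{O(s)}.$$

\begin{prop}\label{spare}
Let $R$ be a multigraph with more than $2n+f(s)$ edges which contains an $n$-matching, and let $\Sigma\subseteq R$ have size at most $s$. Then there is an edge $e\in R\setminus\Sigma$ such that $D\cup\{e\}\in\Delta_n(R)$ for every $D\subseteq\Sigma$ with $D\in\Delta_n(R)$.
\end{prop}
\begin{proof}
Let $\mathcal D$ be the set of faces of $\Delta_n(R)$ contained in $\Sigma$, so that $1\leq|\mathcal D|\leq 2^s$. Say that an edge is \emph{essential} for $D\in\mathcal D$ if it lies in every $n$-matching of $R\setminus D$. If the proposition fails, then every edge of $R\setminus\Sigma$ is essential for some $D\in\mathcal D$. Give the edges of $R$ distinct powers of two as weights, and let $N_D$ be the $n$-matching of minimum weight in $R\setminus D$.

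\begin{claim*}
For all $D,D'\in\mathcal D$, we have $|V(N_D)\,\triangle\, V(N_{D'})|\leq 4s$.
\end{claim*}
\begin{proof}
Call a component of $N_D\triangle N_{D'}$ \emph{clean} if it has no edge of $\Sigma$. Suppose that a non-empty union of clean components has equally many edges from the two matchings. Switching along it turns $N_D$ into an $n$-matching of $R\setminus D$, and $N_{D'}$ into an $n$-matching of $R\setminus D'$. One of the two becomes lighter, which is impossible. Therefore all clean components are paths of odd length, and they all have their extra edge in the same matching. The two matchings have equal size and at most $s$ components are not clean, so at most $s$ components are clean. Every vertex of $V(N_D)\triangle V(N_{D'})$ is an endpoint of one of these at most $2s$ components.
\end{proof}

Every edge of $R\setminus\Sigma$ lies in some $N_D$. Hence $R\setminus\Sigma$ has maximum degree at most $2^s$. By the claim, each $N_D$ covers at most $2s$ vertices outside $V(N_\emptyset)$, so $R\setminus\Sigma$ has at most $2n+2s\cdot 2^s$ non-isolated vertices.

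Next we count the vertices of degree at least three in $R\setminus\Sigma$. Each of them is incident to distinct edges $e_1,e_2,e_3\notin\Sigma$ which are essential for some $D_1,D_2,D_3\in\mathcal D$ respectively. Fix one of the at most $8^s$ triples $(D_1,D_2,D_3)$. Let $F$ be the union of the three matchings $N_{D_i}\setminus\Sigma$, and let $V_i:=V(N_{D_i}\setminus\Sigma)$. Adding $N_{D_i}\cap\Sigma$ to any perfect matching of $F[V_i]$ gives an $n$-matching of $R\setminus D_i$. So an edge outside $\Sigma$ which is essential for $D_i$ is forced for $V_i$ in $F$.

A vertex lying in some but not all of $V_1,V_2,V_3$ is an endpoint of an edge of $\Sigma$, or belongs to $V(N_{D_1})\triangle V(N_{D_i})$ for some $i\in\{2,3\}$. By the claim, there are at most $10s$ such vertices. Lemma \ref{three} now shows that our triple accounts for at most $g(20s)$ vertices of degree at least three. Summing the degrees in $R\setminus\Sigma$, we obtain
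$$|R|\leq s+\big(2n+2s\cdot 2^s\big)+2^s\cdot 8^s g(20s)=2n+f(s),$$
contrary to our assumption.
\end{proof}

The proposition shows that $\Delta_n(R)$ is $s$-conic. Together with Lemma \ref{conic}, this gives the connectivity theorem we need.

\begin{thm}\label{connected}
Let $j\geq 0$, and let $R$ be a multigraph with more than $2n+f(2j+2)$ edges which contains an $n$-matching. Then $\Delta_n(R)$ is $j$-connected.
\end{thm}

We can now deduce the main result.

\begin{proof}[Proof of Theorem \ref{mainthm}]
The case $k=1$ is trivial, so let $k\geq 2$ and put $C_k:=f(2k-2)$. Let the family consist of $a_i\geq 0$ copies of $M_i$ for $i\in[k]$, where $a_1+\cdots+a_k\geq 2n+C_k$. Suppose that it has no rainbow $n$-matching, so that in particular $a_i<n$ for all $i$. By using parallel edges, we regard $M_1,\ldots,M_k$ as edge-disjoint, and we let $G$ be the multigraph which is their union.

Let $\mathcal P$ be the set of all $R\subseteq G$ containing an $n$-matching, ordered by inclusion. For $R\in\mathcal P$, let
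$$\beta(R):=\{i\in[k]: |R\cap M_i|>a_i\}.$$
This set is never empty, as otherwise an $n$-matching in $R$ would be rainbow. Let $\mathcal X:=\{R\in\mathcal P:\beta(R)\neq[k]\}$, which is closed downwards in $\mathcal P$.

We first show that $\widetilde H_{k-2}(\mathcal X)\neq 0$. Let $\mathcal B$ be the poset of non-empty proper subsets of $[k]$, which is a sphere of dimension $k-2$. The map $\beta:\mathcal X\to\mathcal B$ preserves order. So does the map $\alpha:\mathcal B\to\mathcal X$ given by $\alpha(S):=\bigcup_{i\in S}M_i$. Since $0\leq a_i<n$, we have $\beta(\alpha(S))=S$ for all $S\in\mathcal B$. Thus $\alpha$ embeds $\widetilde H_{k-2}(\mathcal B)\cong\mathbb Z$ in $\widetilde H_{k-2}(\mathcal X)$.

Now add the elements of $\mathcal P\setminus\mathcal X$ to $\mathcal X$ one at a time, in non-decreasing order of size. Consider the step in which $R$ is added to the current poset $\mathcal Y$. All elements of $\mathcal P$ below $R$ are already in $\mathcal Y$, and no element above $R$ is. So this step attaches a cone over the poset $\mathcal P_{<R}:=\{R'\in\mathcal P:R'\subsetneq R\}$. The map $R'\mapsto R\setminus R'$ identifies the complex of chains of $\mathcal P_{<R}$ with the barycentric subdivision of $\Delta_n(R)$. Moreover, $\beta(R)=[k]$, and so
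$$|R|>a_1+\cdots+a_k\geq 2n+f(2k-2).$$
By Theorem \ref{connected}, $\mathcal P_{<R}$ is $(k-2)$-connected. Hence the first group vanishes in the exact Mayer--Vietoris sequence
$$\widetilde H_{k-2}(\mathcal P_{<R})\longrightarrow \widetilde H_{k-2}(\mathcal Y)\longrightarrow \widetilde H_{k-2}(\mathcal Y\cup\{R\}),$$
and the second map is injective. As this holds at every step, $\widetilde H_{k-2}(\mathcal X)$ embeds in $\widetilde H_{k-2}(\mathcal P)$. However, $\mathcal P$ has the greatest element $G$ and is therefore contractible. This contradicts $\widetilde H_{k-2}(\mathcal X)\neq 0$.
\end{proof}

\section{Concluding remarks}
We have shown that, for families with a bounded number of distinct matchings, odd cycles change the bound in Drisko's theorem by at most an additive constant. Conjecture \ref{conj} predicts that one can take $C_k=0$, and this remains open. We made no effort to optimise our constant. A natural next step is to make it polynomial in $k$. For this it would suffice to prove Proposition \ref{spare} with a polynomial in place of $f$, and we ask whether this is possible.

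On the other hand, the dependence on $s$ in that proposition cannot be removed. For $n\geq 3$, take disjoint edges $u_1v_1,\ldots,u_{n-1}v_{n-1}$, join two further vertices $x,y$ to all their endpoints, and let $\Sigma$ consist of the $s=2n-2$ edges at $y$. Deleting all but one edge of $\Sigma$ leaves a unique perfect matching, and every edge of the graph lies in one of these matchings. The graph has $2n+3s/2-2$ edges, so $f(s)$ cannot be replaced by anything smaller than $3s/2-2$ for even $s\geq 4$. This graph is one of the badges of \cite{ABKK}. Each edge $u_iv_i$ is shared by almost all of its perfect matchings, and our argument gains nothing from such sharing. Taking it into account seems necessary for a bound which does not depend on $k$.

\end{document}
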